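\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\delo}{\partial\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Sharp constants in the $BMO$ Dirichlet problem for elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $BMO$ Dirichlet problem for a divergence form elliptic operator is solvable exactly when elliptic measure is an $A_\infty$ weight. We find the optimal quantitative form of this theorem: on uniform domains with Ahlfors regular boundary we determine, up to structural factors, all relations between the $BMO$ constant $K$ and the two $A_\infty$ constants of elliptic measure. It follows that the $L^p$ problem is solvable for $p>CK/\sqrt{\log(e+K)}$. Without connectivity it is solvable for $p>C(1+K)$. Both ranges are best possible.
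\end{abstract}

\section{Introduction}

This paper determines how the constants in the $BMO$ Dirichlet problem depend on elliptic measure, and how much $L^p$ solvability a given $BMO$ estimate yields. The operators are $L=\mathrm{div}\,A\nabla$ on a bounded open set $\Omega\subset\R^n$. The matrix $A$ is real and measurable, need not be symmetric, and satisfies $|A|\le\lambda^{-1}$ and $A\xi\cdot\xi\ge\lambda|\xi|^2$.

For harmonic functions, the $BMO$ norm of the data is comparable to the Carleson norm of $|\nabla u|^2\dist(\cdot,\delo)$. This is due to Fefferman and Stein \cite{FS} in the half space and to Fabes and Neri \cite{FN} in Lipschitz domains. Dindo\v s, Kenig and Pipher \cite{DKP} proved that, for general $L$ on a Lipschitz domain, the upper bound for the Carleson norm holds if and only if the elliptic measure $\omega$ is in $A_\infty$. They showed that the two norms are then equivalent, and that the $L^p$ problem is solvable for all $p$ beyond some $p_0$.

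Zhao \cite{Z} extended this to uniform domains with Ahlfors regular boundary. Kenig, Kirchheim, Pipher and Toro \cite{KKPT} showed that a Carleson estimate for bounded data already implies $A_\infty$; see \cite{CHMT,CHM} for rougher sets. Hofmann and Le \cite{HL} deduced $L^p$ solvability from $BMO$ solvability with no connectivity hypothesis. These theorems do not identify the size of the constants or of $p_0$. Sharp constants have been studied for the weights themselves \cite{HP,BR,BES}, but we know of no earlier sharp result for the $BMO$ problem, even in the disc.

The $A_\infty$ condition has two natural constants. One, called $a$ below, measures the entropy of $\omega$ relative to surface measure. The other, $b$, measures the entropy in the opposite direction. We prove that the constant $K$ of $BMO$ solvability satisfies
$$\sqrt b+a\sqrt{\log a}\ \lesssim\ K\ \lesssim\ a\sqrt b,$$
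and that every order of magnitude between these bounds occurs. The constant in the reverse inequality is always comparable to $\sqrt b$. The factor $\sqrt{\log a}$ appears because a nearly maximal entropy persists through many scales, and each of them contributes to the Carleson norm. It gives $p_0\lesssim K/\sqrt{\log (e+K)}$. This gain depends on Harnack chains: without them the correct bound is $p_0\lesssim 1+K$, even for the Laplacian.

Several of our tools are borrowed. The upper bound for $K$ uses the $BMO$ embedding of \cite{HP}, Wilson's intrinsic square function \cite{W}, and an argument from \cite{CWW}. Testing with random signs comes from \cite{GMT}, and Lemma \ref{tree} is a discrete relative of the sawtooth estimates of \cite{DJK}. Our lower bound for the constant for bounded data is in substance contained in \cite{KKPT}. Without connectivity, our first step is a variant of the argument in \cite{DKP,HL}; a direct iteration then replaces the lemma of Bennewitz and Lewis \cite{BL}. The examples use constructions from \cite{Ka,BA,CFK} and screening of the kind found in \cite{BJ}.

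\section{Definitions and Statements of Main Theorems}

We write $\delta(X)=\dist(X,\delo)$ and $\sigma=\mathcal H^{n-1}|_{\delo}$. For $x\in\delo$, the surface ball $\Delta_r(x)$ is $B(x,r)\cap\delo$, and $T(\Delta_r(x))=B(x,r)\cap\Omega$.

\begin{definition}
The boundary is Ahlfors regular if $\sigma(\Delta_r(x))\approx r^{n-1}$ for $r\le\diam\Omega$. The domain is uniform if every $T(\Delta_r(x))$, $r\le\diam\Omega$, contains a ball of radius $cr$, and any $X,Y\in\Omega$ are joined by a Harnack chain of at most $C\log\big(2+|X-Y|/\min(\delta(X),\delta(Y))\big)$ balls.
\end{definition}

Bounded Lipschitz domains have both properties, and $\delo$ is always assumed Ahlfors regular. A constant is \emph{structural} if it depends only on $n$, $\lambda$ and the geometric constants being assumed. The letters $c,C$ and the signs $\lesssim,\approx$ refer to such constants. For $f\in C(\delo)$, we denote by $u$ the solution of $Lu=0$ with data $f$, so that $u(X)=\int f\,d\omega^X$.

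\begin{definition}
Let $\|f\|_{BMO}^2=\sup_\Delta\inf_{t\in\R}\sigma(\Delta)^{-1}\int_\Delta|f-t|^2d\sigma$ and
$$\cC(u)^2=\sup_\Delta\sigma(\Delta)^{-1}\iint_{T(\Delta)}|\nabla u|^2\delta\,dX.$$
We denote by $K,K_-,K_\infty\in[0,\infty]$ the best constants, over all continuous $f$, in
$$\cC(u)\le K\|f\|_{BMO},\qquad \|f\|_{BMO}\le K_-\,\cC(u),\qquad \cC(u)\le K_\infty\|f\|_\infty .$$
\end{definition}

\begin{definition}
Let $u^*(y)=\sup\{|u(X)|:|X-y|\le2\delta(X)\}$. The problem $(D_p)$ is solvable if $\|u^*\|_{L^p(\sigma)}\le C'\|f\|_{L^p(\sigma)}$ for some finite $C'$ and all continuous $f$.
\end{definition}

On a uniform domain we fix $X_0$ with $\delta(X_0)\approx\diam\Omega$ and put $\omega=\omega^{X_0}$. There, $(D_p)$ is equivalent to the reverse H\"older inequality with exponent $p'$ for $d\omega/d\sigma$; see \cite{Z}.

\begin{definition}
Let $\mu_E,\nu_E$ be the normalized restrictions of two measures to a set $E$. Put $H(\mu|\nu;E)=\int\log(d\mu_E/d\nu_E)\,d\mu_E$, with value $+\infty$ unless $\mu_E\ll\nu_E$. We define
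$$a=e+\sup_\Delta H(\omega|\sigma;\Delta),\qquad b=e+\sup_\Delta H(\sigma|\omega;\Delta).$$
\end{definition}

Thus $a$ is comparable to the Fujii--Wilson constant of $d\omega/d\sigma$, and $b-e$ is the logarithm of its exponential $A_\infty$ constant. Each is finite if and only if $\omega\in A_\infty(d\sigma)$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded uniform domain with Ahlfors regular boundary. Then, infinite values being allowed,
$$\sqrt b+a\sqrt{\log a}\lesssim K\lesssim a\sqrt b,\qquad K_-\approx K_\infty\approx\sqrt b .$$
Moreover $\log a\lesssim b$ and $\log b\lesssim a$.
\end{theorem}

\begin{theorem}\label{range}
Let $\Omega\subset\R^n$ be a bounded open set with Ahlfors regular boundary, and suppose that $K<\infty$.

(i) If $n\ge3$, then $(D_p)$ is solvable for $C(1+K)<p<\infty$.

(ii) If $n\ge2$ and $\Omega$ is uniform, then $(D_p)$ is solvable for $CK/\sqrt{\log(e+K)}<p<\infty$.
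\end{theorem}

The next two theorems show that these statements can be improved only in their structural constants.

\begin{theorem}\label{ex1}
For each $n\ge2$ there are a smooth bounded domain in $\R^n$ and $\lambda>0$ with the following property. Suppose that $\alpha,\beta\ge e$ and $\kappa$ satisfy
\begin{equation}\label{adm}
\log\alpha\le\beta,\qquad\log\beta\le\alpha,\qquad \max\big(\sqrt\beta,\alpha\sqrt{\log\alpha}\big)\le\kappa\le\alpha\sqrt\beta .
\end{equation}
Then there is a symmetric operator with ellipticity $\lambda$ for which $a\approx\alpha$, $b\approx\beta$, $K\approx\kappa$, and $(D_p)$ fails for $1<p\le1+c\alpha$.
\end{theorem}

\begin{theorem}\label{ex2}
Let $n\ge3$. For every large $N$ there is a bounded domain in $\R^n$ with Ahlfors regular boundary on which the Laplacian has $K\approx N$ and $(D_p)$ fails for $1<p\le cN$. All constants, including those of Ahlfors regularity, depend only on $n$.
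\end{theorem}

\noindent{\bf Remark 2.1.} By Theorem \ref{main}, every finite triple $(a,b,K)$ is comparable to one satisfying (\ref{adm}). Hence (\ref{adm}) is the complete list of relations among these quantities. In particular $K$ is not determined by $a$ and $b$; we do not give a formula for it in terms of finer properties of $\omega$. The choice $\beta=\log\alpha$, $\kappa=\alpha\sqrt{\log\alpha}$, with $\alpha$ large, shows that Theorem \ref{range}(ii) is sharp.

\section{Proofs}

We normalize $\diam\Omega=1$. Besides the interior estimates of Caccioppoli, Moser and Harnack, we use the following standard facts. For a structural $\gamma\in(0,1)$,
\begin{equation}\label{holder}
\omega^X(\delo\setminus\Delta_r(x))\lesssim(|X-x|/r)^\gamma .
\end{equation}
This needs no connectivity \cite{HL}. Until the proof of Theorem \ref{range}(i), $\Omega$ is uniform, and we refer to \cite{Z,DFM} for the remaining facts. The measure $\omega$ is doubling. The Green function $G=G(X_0,\cdot)$ solves the adjoint equation away from $X_0$. Outside $B(X_0,\delta(X_0)/4)$ it satisfies $G(Y)\lesssim\delta(Y)^{2-n}\omega(B(Y,2\delta(Y)))$. For Lipschitz $\varphi$ vanishing near $X_0$,
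\begin{equation}\label{riesz}
\int\varphi\,d\omega=-\iint_\Omega A\nabla\varphi\cdot\nabla G .
\end{equation}
Finally, the kernel $\cK(X,\cdot)=d\omega^X/d\omega$ satisfies, for $r=|X-y|$ and $|y-y'|\le r/2$,
\begin{equation}\label{kernel}
\cK(X,y)+\Big(\frac r{|y-y'|}\Big)^\gamma|\cK(X,y)-\cK(X,y')|\lesssim\frac{(\delta(X)/r)^\gamma}{\omega(\Delta_r(y))},
\end{equation}
and $\cK(X,y)\gtrsim\omega(\Delta_r(y))^{-1}$ when $r\lesssim\delta(X)$. The H\"older estimate comes from the comparison principle for $G(X,\cdot)/G$, iterated as in \cite[Section 7]{JK}.

Fix dyadic cubes on $\delo$ \cite{HK}. These form nested finite Borel partitions $\D_j$, $j\ge0$, with $\D_0=\{\delo\}$. A cube $Q\in\D_j$ has size $\ell(Q)=2^{-j}$, has diameter $\lesssim\ell(Q)$, and contains a ball $\Delta_{c\ell(Q)}(x_Q)$. Cubes of different generations count as different, and $R\subset Q$ means that $R$ is $Q$ or a descendant of $Q$. We write $\widehat Q$ for the parent of $Q$, and $\D_m(Q)$ for the cubes of $\D_m$ in $Q$. We call $Q$ \emph{small} if $\ell(Q)$ is below a suitable structural constant. Some boundary point then has distance between $\ell(Q)$ and $C\ell(Q)$ from $Q$.

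For a doubling measure $\nu$ and numbers $c_R$, put
$$\|c\|_\nu=\sup_Q\nu(Q)^{-1}\sum_{R\subset Q}|c_R|\nu(R).$$
Choose $0\le\phi_R\le1$ supported in $R$, with Lipschitz constant $\lesssim1/\ell(R)$, and equal to $1$ on a surface ball of radius $\approx\ell(R)$. For finite sums,
\begin{equation}\label{bumps}
\Big\|\sum c_R\phi_R\Big\|_{BMO(\nu)}\lesssim\|c\|_\nu .
\end{equation}
Indeed, on a ball of radius $r$ the terms with $\ell(R)\le r$ have $L^1$ mean $\lesssim\|c\|_\nu$. Each larger generation oscillates by $\lesssim\|c\|_\nu\,r/\ell(R)$. Here and below we use the John--Nirenberg inequality to change the exponent in $BMO$.

Choose $X_Q\in\Omega$ with $\dist(X_Q,Q)\approx\delta(X_Q)\approx\ell(Q)$. For a large structural $C_1$, put
$$U_Q=\{X\in\Omega:\delta(X)\ge\ell(Q)/C_1,\ \dist(X,Q)\le C_1\ell(Q)\},\qquad d_Q(u)=\mathop{\rm osc}_{U_Q}u .$$
The interior estimates and Harnack chains give
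\begin{equation}\label{disc}
\cC(u)^2\approx\|d^2\|_\sigma .
\end{equation}

\medskip\noindent{\it Proof of Theorem \ref{main}.}
We first express the entropies in terms of cubes. Up to an additive constant, $H(\mu|\nu;E)$ is unchanged if $\log$ is replaced by $\log^+$. Consequently $1+H$ changes by a bounded factor if the measures are multiplied by functions bounded above and below. For the same reason, if $E$ is covered by boundedly many sets whose $\mu$ and $\nu$ measures are comparable to those of $E$, then $1+H(\mu|\nu;E)$ is controlled by the same quantity for these sets. So, up to structural factors, $a$ and $b$ may be computed with all cubes, or with small cubes only.

Let $(\mu,\nu)$ be $(\sigma,\omega)$ or $(\omega,\sigma)$, and put $w_R=\mu(R)/\nu(R)$. Fix a structural $\Lambda\ge2$ with $w_R\le\frac\Lambda2w_{\widehat R}$. Let $\cP$ be a finite partition of $Q$ into cubes, and put
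$$H_\cP=\sum_{P\in\cP}\frac{\mu(P)}{\mu(Q)}\log\frac{w_P}{w_Q}.$$
Then $H_\cP\le H(\mu|\nu;Q)$, and $H_{\D_m(Q)}$ increases to $H(\mu|\nu;Q)$. Let $\cT$ consist of the cubes $R\subset Q$ that contain a member of $\cP$. Let $\cS_0=\{Q\}$, and for $j\ge1$ let $\cS_j$ consist of the maximal $S\in\cT$ with $w_S>\Lambda^jw_Q$. Put
$$\cS=\bigcup_j\cS_j,\qquad E_S=S\setminus\bigcup_{S'\in\cS_{j+1}}S'\quad(S\in\cS_j),\qquad s=\frac1{\mu(Q)}\sum_{S\in\cS}\mu(S).$$

\begin{lemma}\label{principal}
The sets $E_S$ are disjoint and $\nu(E_S)\ge\nu(S)/2$, so that $\|1_\cS\|_\nu\le2$. Moreover $s\approx1+H_\cP$, and
$$\sum_{R\in\cT}|c_R|\mu(R)\lesssim s\,\|c\|_\nu\,\mu(Q).$$
\end{lemma}

\begin{proof}
Normalize $\mu(Q)=\nu(Q)=1$. For $S\in\cS_j$ we have $w_S\le\Lambda^{j+1}/2$. Hence $\nu(S\setminus E_S)\le\Lambda^{-j-1}\mu(S)\le\nu(S)/2$. If $S$ is the smallest member of $\cS$ containing $R\in\cT$, then $w_R\le\Lambda w_S$. Grouping the cubes $R$ accordingly gives the last assertion.

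Let $w=w_P$ on $P\in\cP$, and let $w^*(x)=\max\{w_R:x\in R\in\cT\}$. Counting the cubes of $\cS$ through a point gives $s\approx\int(1+\log w^*)\,d\mu\ge1+H_\cP$. Since $w^*\approx w_S$ on $E_S$, we also have $s\approx\int w^*d\nu$. By Jensen's inequality, $\int\log(w^*/w)\,d\mu\le\log\int w^*d\nu$. Thus $s\lesssim1+H_\cP+\log(Cs)$, and so $s\lesssim1+H_\cP$.
\end{proof}

In particular,
\begin{equation}\label{transfer}
\|c\|_\sigma\lesssim b\,\|c\|_\omega,\qquad\|c\|_\omega\lesssim a\,\|c\|_\sigma .
\end{equation}
The last assertion of the theorem is known \cite{HP}, and follows quickly. Take $(\mu,\nu)=(\omega,\sigma)$ in the proof just given. The definition of $b$ and Jensen's inequality give $w_R\le e^{Cb}(\sigma(R)^{-1}\int_Rw^{1/2}d\sigma)^2$ for $R\in\cT$. The $L^2$ maximal inequality then gives $s\lesssim e^{Cb}$. Hence $\log a\lesssim b$, and the other inequality is symmetric.

\medskip\noindent{\it The upper bounds for $K$ and $K_\infty$.}
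Let $B_I=\Delta_{C_2\ell(I)}(x_I)$, with $C_2$ so large that $I\subset B_I\subset B_Q$ whenever $I\subset Q$. Let $\cF_I$ be the class of functions $\varphi$ that vanish outside $B_I$ and satisfy
$$\int\varphi\,d\omega=0,\qquad|\varphi|\le1,\qquad|\varphi(y)-\varphi(y')|\le(|y-y'|/\ell(I))^\gamma .$$
Put $\tau_I=\sup_{\varphi\in\cF_I}\omega(I)^{-1}|\int f\varphi\,d\omega|$.

\begin{lemma}\label{intrinsic}
We have $\cC(u)^2\lesssim\|\tau^2\|_\sigma$. For every family $\mathcal I$ of cubes and every $t\in\R$,
\begin{equation}\label{bessel}
\sum_{I\in\mathcal I}\tau_I^2\,\omega(I)\lesssim\int_{\bigcup_{\mathcal I}B_I}|f-t|^2d\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi_I\in\cF_I$. If $\ell(J)\le\ell(I)$, then $|\int\varphi_I\varphi_J\,d\omega|\lesssim(\ell(J)/\ell(I))^\gamma\omega(J)$, and the integral vanishes unless $B_I$ meets $B_J$. So $\sum_J|\int\varphi_I\varphi_J\,d\omega|\lesssim\omega(I)$, where the sum runs over all cubes. Schur's test gives $\|\sum c_I\varphi_I\|_{L^2(\omega)}^2\lesssim\sum c_I^2\omega(I)$. Duality gives (\ref{bessel}).

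Next let $R\in\D_j$ have ancestors $R^0=R,\dots,R^j=\delo$. Let $X,X'\in U_R$ and $g=\cK(X,\cdot)-\cK(X',\cdot)$, so that $\int g\,d\omega=0$. Take a partition of unity $\eta_0,\dots,\eta_j$ on $\delo$ such that $\eta_i$ has Lipschitz constant $\lesssim1/\ell(R^i)$ and is supported in the part of $B_{R^i}$ where $|X-y|\approx\ell(R^i)$. Put $m_i=\int g(\eta_0+\dots+\eta_i)\,d\omega$. Then $m_j=0$, and $|m_i|\lesssim2^{-i\gamma}$ by (\ref{kernel}). With $\zeta_i=\phi_{R^i}/\int\phi_{R^i}d\omega$ and $m_{-1}\zeta_{-1}=0$,
$$g=\sum_{i=0}^j(g\eta_i-m_i\zeta_i+m_{i-1}\zeta_{i-1}).$$
By (\ref{kernel}), the $i$th term is $O(2^{-i\gamma}/\omega(R^i))$ times a member of $\cF_{R^i}$. Hence $d_R^2\lesssim\sum_i2^{-i\gamma}\tau_{R^i}^2$. Since $\sum_{R\subset Q}\tau_{R^i}^2\sigma(R)\le(i+1)\|\tau^2\|_\sigma\,\sigma(Q)$, the first assertion follows from (\ref{disc}).
\end{proof}

Apply the inequality $\int g\,d\omega_\Delta\le H(\omega|\sigma;\Delta)+\log\int e^gd\sigma_\Delta$ to a suitable multiple of $|f-\int f\,d\sigma_\Delta|$. By John--Nirenberg it gives $\|f\|_{BMO(\omega)}\lesssim a\|f\|_{BMO}$. Together with (\ref{transfer}) and (\ref{bessel}), this yields
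\begin{equation}\label{upper}
\|\tau^2\|_\sigma\lesssim b\,\|\tau^2\|_\omega\lesssim b\,\|f\|^2_{BMO(\omega)}\lesssim a^2b\,\|f\|_{BMO}^2 .
\end{equation}
Therefore $K\lesssim a\sqrt b$ and $K_\infty\lesssim\sqrt b$.

\medskip\noindent{\it The lower bounds for $K$ and $K_\infty$.}
Let $Q$ be small, and form $\cS$ and $s$ from a partition $\cP$ of $Q$, with $(\mu,\nu)=(\sigma,\omega)$.

\begin{lemma}\label{test}
For $P\in\cP$, let $g_P\ge0$ be continuous and vanish outside $P$. Put $g=\sum g_P$, and let $u_\varepsilon$ have data $\sum\varepsilon_Pg_P$, where $\varepsilon_P=\pm1$. Then
$$\sum_{S\in\cS}\sigma(S)\Big(\frac1{\omega(S)}\int_{E_S}g\,d\omega\Big)^2\lesssim\sigma(Q)\max_\varepsilon\cC(u_\varepsilon)^2 .$$
\end{lemma}

\begin{proof}
Each $E_S$ is a union of members of $\cP$. Let $u_S$ have data $g1_{E_S}$, and let $m_S$ be the quantity in parentheses. The lower bound for $\cK$ gives $u_S(X_S)\gtrsim m_S$. Take a cube $R$ of size $2^{-i}\ell(S)$ at distance $\approx\ell(S)$ from $S$. Then $u_S(X_R)\lesssim2^{-i\gamma}m_S$ by (\ref{kernel}). We fix $i$ large, and then $C_1$ so large that $X_R\in U_S$. It follows that $d_S(u_S)\gtrsim m_S$.

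Give the functions $u_S$ independent random signs. Since $d_S$ is a seminorm, $d_S(u_S)^2\le\mathbb E\,d_S(\sum_{S'}\pm u_{S'})^2$. Multiply by $\sigma(S)$, sum, and use (\ref{disc}).
\end{proof}

The choice $g_P=\phi_P$ gives $s\lesssim K_\infty^2$. Taking $\cP=\D_m(Q)$ and letting $m\to\infty$, we obtain $\sqrt b\lesssim K_\infty\le K$.

Now write $h(P)=H(\omega|\sigma;P)$. Fix $t>0$, and let $Z$ be the union of those $P\in\cP$ with $1+h(P)<t$. For these cubes put $g_P=0$. In each other $P$, Lemma \ref{principal} for the pair $(\omega,\sigma)$ provides a finite family $\mathcal A_P$ of subcubes with
$$\|1_{\mathcal A_P}\|_\sigma\le2,\qquad\sum_{R\in\mathcal A_P}\omega(R)\gtrsim t\,\omega(P).$$
Put $g_P=\sum_{R\in\mathcal A_P}\phi_R$. The cubes $P$ are disjoint, so (\ref{bumps}) gives $\|\sum\varepsilon_Pg_P\|_{BMO}\lesssim1$. Also $\int_{E_S}g\,d\omega\gtrsim t\,\omega(E_S\setminus Z)$. From $x^2\ge x-\frac14$ we get
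$$\Big(\frac{\omega(E_S\setminus Z)}{\omega(S)}\Big)^2\ge\frac14-\frac{\omega(E_S\cap Z)}{\omega(S)} .$$
Lemma \ref{test} now yields
\begin{equation}\label{lower}
K^2\gtrsim t^2\Big(\frac s4-\frac{\omega(Z)}{\sigma(Q)}\max_{S\in\cS}\frac{\sigma(S)}{\omega(S)}\Big).
\end{equation}

With $\cP=\{Q\}$ this shows that $K\gtrsim a$. To gain the logarithm, we may therefore assume that $a_0=\sup\{h(Q):Q\text{ small}\}$ is finite and large. Choose a small $Q$ with $h(Q)\ge a_0-1$. Normalize $\sigma(Q)=\omega(Q)=1$, and put $k_R=\omega(R)/\sigma(R)$. Let $\cP$ consist of the maximal $P\subset Q$ for which $k_P\notin(a_0^{-1/2},4)$ or $P\in\D_m$. By doubling, $a_0^{-1/2}\lesssim k_R\lesssim1$ on $\cT$. The identity
\begin{equation}\label{chain}
h(Q)=\sum_{P\in\cP}\omega(P)\big(\log k_P+h(P)\big)
\end{equation}
gives $\sum_P\omega(P)(a_0-h(P))\lesssim1$, and these terms are nonnegative. With $t=a_0/2$ we conclude that $\omega(Z)\lesssim1/a_0$. The subtracted term in (\ref{lower}) is thus $O(a_0^{-1/2})$.

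It remains to show that $s\gtrsim\log a_0$ when $m$ is large. Applied to the partition $\D_m(Q)$, (\ref{chain}) shows that $\sum_{P\in\D_m(Q)}\omega(P)h(P)\to0$. Let $Y$ be the union of the $P\in\cP$ with $k_P\in(a_0^{-1/2},4)$. These cubes lie in $\D_m$, so $\omega(Y)\le\omega(Z)+o(1)\lesssim1/a_0$. Hence $\sigma(Y)\le Ca_0^{-1/2}\le1/4$. The cubes of $\cP$ with $k_P\ge4$ also have total $\sigma$-measure at most $1/4$. So those with $k_P\le a_0^{-1/2}$ have $\sigma$-measure at least $1/2$. Each of them lies in $\gtrsim\log a_0$ members of $\cS$. This proves that $K\gtrsim a\sqrt{\log a}$.

\medskip\noindent{\it The reverse inequality.}
We begin with $K_-\gtrsim\sqrt b$. For large $m$, let $b_m$ be the largest value of $s$, for the pair $(\sigma,\omega)$ and $\cP=\D_m(Q)$, among small cubes $Q$ of generation at most $m$. Then $\sup_mb_m\approx b$. Take an extremal $Q$ and put $f=\sum_{S\in\cS}\phi_S$. This function has $\sigma$-mean $\gtrsim b_m$ on $Q$, and it vanishes on a nearby ball of comparable size. Hence $\|f\|_{BMO}\gtrsim b_m$.

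On the other hand, (\ref{bumps}) and (\ref{bessel}) give $\|\tau^2\|_\omega\lesssim1$. By Lemma \ref{principal}, the generations up to $m$ contribute $\lesssim b_m$ to $\|\tau^2\|_\sigma$; only boundedly many generations are not small. The later generations contribute $\lesssim1$, because $f$ has Lipschitz constant $\lesssim2^m$ and so $\tau_I\lesssim2^m\ell(I)$. Thus $\cC(u)\lesssim\sqrt{b_m}$, and $K_-\gtrsim\sqrt{b_m}$ for every large $m$.

The opposite bound rests on the following lemma, whose proof is given below.

\begin{lemma}\label{tree}
Let $\cP$ be a finite partition of a cube $S\ne\delo$ into cubes. Let $\cT_0$ be the set of strict ancestors of its members that lie in $S$. Then
$$\sum_{P\in\cP}|u(X_P)-u(X_S)|^2\omega(P)\lesssim\sum_{R\in\cT_0}d_R^2\,\omega(R).$$
\end{lemma}

Suppose that $b<\infty$. Fix $Q\ne\delo$ and a large $m$, and again put $k_R=\omega(R)/\sigma(R)$. Starting with $S=Q$, let $\cP(S)$ consist of the maximal $P\subset S$ for which $k_P/k_S\notin[\frac12,2]$ or $P\in\D_m$. Repeat the construction in each such $P$ that is not in $\D_m$. Let $\mathcal U$ be the family of all starting cubes $S$. With $t_P=k_P/k_S$ we have $\sum_{\cP(S)}\sigma(P)(t_P-1)=0$. Therefore
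$$\sum_{P\in\cP(S)\cap\mathcal U}\sigma(P)\lesssim\sum_{P\in\cP(S)}\sigma(P)(t_P-1-\log t_P)=\sum_{P\in\cP(S)}\sigma(P)\log\frac{k_S}{k_P}.$$
Summed over $S\in\mathcal U$, the right side telescopes to at most $\sigma(Q)H(\sigma|\omega;Q)$. Hence $\sum_{\mathcal U}\sigma(S)\lesssim b\,\sigma(Q)$.

Put $g_S=\sum_{P\in\cP(S)}(u(X_P)-u(X_S))1_P$. We have $k_R\approx k_S$ for all cubes between $S$ and $\cP(S)$, so Lemma \ref{tree} holds there with $\sigma$ in place of $\omega$. The corresponding families $\cT_0$ are disjoint. By Cauchy--Schwarz,
$$\sum_{S\in\mathcal U}\int|g_S|\,d\sigma\lesssim\Big(\sum_{S\in\mathcal U}\sigma(S)\Big)^{1/2}\Big(\sum_{R\subset Q}d_R^2\sigma(R)\Big)^{1/2}\lesssim\sqrt b\ \cC(u)\,\sigma(Q).$$
As $m\to\infty$, $\sum g_S$ tends uniformly on $Q$ to $f-u(X_Q)$. Every surface ball is covered by boundedly many cubes $Q\neq\delo$ of comparable size, and the values $u(X_Q)$ for these cubes differ by $\lesssim\cC(u)$. It follows that $K_-\lesssim\sqrt b$.

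\medskip\noindent{\it Proof of Lemma \ref{tree}.}
Group the terms of a Whitney partition of unity to get $\psi_R\in C_0^\infty(\Omega)$, $\psi_R\ge0$, with $\sum_R\psi_R=1$ and $|\nabla\psi_R|\lesssim1/\ell(R)$. We arrange that $U_R$ contains a $c\ell(R)$-neighborhood of $\supp\psi_R$, and that $\psi_{\delo}=1$ on $B(X_0,\delta(X_0)/2)$. All integrands below vanish on this ball. Outside it, on $\supp\psi_R$, Caccioppoli's inequality and the bound for $G$ give
\begin{equation}\label{local}
G\lesssim\frac{\omega(R)}{\ell(R)^{n-2}},\qquad\iint|\nabla G|\lesssim\ell(R)\,\omega(R),\qquad\iint|\nabla u|^2\lesssim\ell(R)^{n-2}d_R^2 .
\end{equation}
Write $R\sim R'$ if the supports of $\psi_R$ and $\psi_{R'}$ meet. Such cubes have comparable sizes and lie at distance $\lesssim\ell(R)$.

For a cube $I$, consider the descendants $R$, $i$ generations down, with $\dist(R,\delo\setminus I)\le C\ell(R)$. Their union decreases with $i$. It loses a fixed fraction of its $\omega$-measure in a bounded number of generations, since the descendants of $R$ near $x_R$ are far from $\delo\setminus R$. So its measure is $\lesssim2^{-\eta i}\omega(I)$, for a structural $\eta>0$. In particular, the relative boundaries of cubes are $\omega$-null. Also, let $\partial_iI$ be the set of $R\subset I$, $i$ generations down, with $R\sim R'$ for some $R'\not\subset I$. Then
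\begin{equation}\label{thin}
\sum_{R\in\partial_iI}\omega(R)\lesssim2^{-\eta i}\omega(I).
\end{equation}

We draw two consequences. First, for any function $v$ on cubes,
\begin{equation}\label{hardy}
\sum_{R\sim R'}|v(R)-v(R')|^2\omega(R)\lesssim\sum_{I\neq\delo}|v(I)-v(\widehat I)|^2\omega(I).
\end{equation}
Indeed, $|v(R)-v(R')|$ is at most the sum of $|v(I)-v(\widehat I)|$ over the cubes $I$ containing exactly one of $R,R'$. If that one is $R$, then $R\in\partial_iI$ for some $i$. Now use (\ref{thin}) and Minkowski's inequality in $i$.

Second, for $P\ne\delo$ and $\chi_P=\sum_{R\subset P}\psi_R$,
\begin{equation}\label{flux}
\omega(P)=-\iint A\nabla\chi_P\cdot\nabla G .
\end{equation}
The integral converges absolutely by (\ref{local}) and (\ref{thin}). To prove the identity, take cutoffs $\theta,\zeta$ with gradients $O(1/\epsilon)$. Let $\theta$ be $1$ within $2\epsilon$ of $P$ and $0$ beyond $3\epsilon$. Let $\zeta$ be $0$ where $\delta\le\epsilon$ and $1$ where $\delta\ge2\epsilon$. Apply (\ref{riesz}) to $\varphi=\zeta\chi_P+(1-\zeta)\theta$. The left side tends to $\omega(P)$ as $\epsilon\to0$. The function $\varphi$ differs from $\chi_P$ only within $C\epsilon$ of both $P$ and $\delo\setminus P$. By (\ref{local}), the integral of $|\nabla\varphi||\nabla G|$ over that region is controlled by the $\omega$-measure of the boundary points within $C'\epsilon$ of both sets. This tends to zero, and so does the integral of $|\nabla\chi_P||\nabla G|$ over the region. This proves (\ref{flux}).

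We may assume that $u(X_S)=0$. Let $V$ and $\cE$ be the left and right sides of the inequality in the lemma. Put $v(R)=u(X_R)$ for $R\in\cT_0$, $v(R)=u(X_P)$ for $R\subset P\in\cP$, and $v(R)=0$ for $R\not\subset S$. Let $z_R=u^2$ for $R\in\cT_0$, and $z_R=v(R)^2$ otherwise. Put $\Psi=\sum_{\cT_0}\psi_R$ and $\Xi=\sum_Rz_R\nabla\psi_R$. Then
$$\nabla\Big(\Psi u^2+\sum_{P\in\cP}v(P)^2\chi_P\Big)=2\Psi u\nabla u+\Xi .$$
We use (\ref{flux}), test the equation for $G$ with $\Psi u^2$, and test the equation for $u$ with $u\Psi G$. The result is
\begin{equation}\label{ident}
V=2\iint\Psi G\,A\nabla u\cdot\nabla u+2\iint uG\,A\nabla u\cdot\nabla\Psi-\iint A\Xi\cdot\nabla G .
\end{equation}
The first term is $\lesssim\cE$. The other two integrands vanish outside $\bigcup_{R\notin\cT_0}\supp\psi_R$. For $R\notin\cT_0$ put
$$e_R=\sum_{R'\sim R}\big(|v(R')-v(R)|+d_{R'}1_{\cT_0}(R')\big).$$
On $\supp\psi_R$ we have $\Xi=\sum_{R'\sim R}(z_{R'}-v(R)^2)\nabla\psi_{R'}$, and so $|\Xi|\lesssim e_R(e_R+|v(R)|)/\ell(R)$. Also $|u|\le e_R+|v(R)|$ on $\supp\psi_R\cap\supp\Psi$. By (\ref{local}) and (\ref{ident}),
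$$V\lesssim\cE+\sum_{R\notin\cT_0}e_R\big(e_R+|v(R)|\big)\omega(R).$$
Since $|v(I)-v(\widehat I)|\le d_{\widehat I}1_{\cT_0}(\widehat I)$, (\ref{hardy}) gives $\sum e_R^2\omega(R)\lesssim\cE$. If $e_Rv(R)\ne0$, then $R\in\partial_iP$ for some $P\in\cP$ and some $i$. By (\ref{thin}), the sum of $v(R)^2\omega(R)$ over these $R$ is $\lesssim V$. Hence $V\lesssim\cE+\sqrt{\cE V}$. This proves the lemma and completes the proof of Theorem \ref{main}.\qed

\medskip\noindent{\it Proof of Theorem \ref{range}.}
We begin with (ii). Theorem \ref{main} gives $a\lesssim K/\sqrt{\log(e+K)}$. So it suffices to show that $k=d\omega/d\sigma$ satisfies a reverse H\"older inequality with exponent $1+c/a$, as in \cite{HP}. Form the families $\cS_j$ in a cube $Q$ for the pair $(\omega,\sigma)$, now using all subcubes of $Q$. Let $m_j=\sum_{S\in\cS_j}\omega(S)$. By (\ref{transfer}), $\sum_{i\ge j}m_i\le Cam_j$, and hence $m_j\le Ca(1-1/(Ca))^j\omega(Q)$. Since $k\le\Lambda^{j+1}k_Q$ a.e.\ on $E_S$ for $S\in\cS_j$, we get $\int_Q(k/k_Q)^{c/a}d\omega\le C(a)\,\omega(Q)$, as required.

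For (i) we drop all connectivity. Let $M$ be the centered maximal operator on $\delo$, defined with averages weighted by a fixed Lipschitz bump. It is comparable to the usual operator, and it preserves continuity. For open $F\subset\delo$ put
$$\theta_F(X)=\sup_{r>0}r^{1-n}\sigma(F\cap B(X,r)).$$
This function is continuous in $\Omega$, and is at least a structural constant close to each point of $F$. Also $\theta_F(X)\lesssim M1_F(y)$ whenever $|X-y|\le2\delta(X)$. If $x$ is a nearest boundary point to $X$, then (\ref{holder}) and Harnack's inequality on the segment $[x,X]$ give $\omega^X(\Delta_{\delta(X)}(x))\ge c_0$.

We claim that for $\eta=e^{-C(1+K)}$, with $C$ large,
\begin{equation}\label{onestep}
\theta_F(X)\le\eta\quad\Longrightarrow\quad\omega^X(F)\le c_0/2 .
\end{equation}
Let $r=\delta(X)$ and let $t>0$ be small. Extend $A$ by the identity. Comparison with the fundamental solution \cite{GW} gives $\omega^X(\Delta_{tr}(x))\lesssim t^{n-2}$. Let $F'\subset F\setminus\Delta_{tr}(x)$ be compact and nonempty. Take a continuous $g$ with $1_{F'}\le g\le1_{F\setminus\Delta_{tr/2}(x)}$, and for $\Theta>1$ put
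$$f=(1+\Theta^{-1}\log Mg)_+ .$$
Then $f$ is continuous, $1_{F'}\le f\le1$, and $\|f\|_{BMO}\lesssim1/\Theta$ by the Coifman--Rochberg theorem \cite{CR}. On $\Delta_{tr/4}(x)$ we have $Mg\le C_t\theta_F(X)$, so $f$ vanishes there if $\eta\le e^{-\Theta}/C_t$. Let $Y\in[x,X]$ satisfy $|Y-x|=t^2r$. Then $u(Y)\lesssim t^\gamma$ by (\ref{holder}). Interior estimates along the segment give $|u(X)-u(Y)|\le C_t\,\cC(u)$. Altogether,
$$\omega^X(F)\le Ct^{n-2}+Ct^\gamma+C_tK/\Theta .$$
Choosing first $t$, and then $\Theta$ a large multiple of $1+K$, proves (\ref{onestep}).

Let $F^*=\{M1_F>c_1\eta\}$, an open set. For small $c_1$, the condition $\theta_F(Y)\ge\eta$ implies that $F^*$ contains the surface ball of radius $\delta(Y)$ about a nearest point to $Y$. Then $\omega^Y(F^*)\ge c_0$. The closure of the open set $O=\{Y\in\Omega:\theta_F(Y)<\eta\}$ misses $F$. On $\partial O\cap\Omega$ we have $\theta_F=\eta$, and hence $\omega^Y(F)\le\frac12\omega^Y(F^*)$. Apply the maximum principle in $O$ to solutions with continuous data between $0$ and $1_F$. It gives
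\begin{equation}\label{half}
\omega^X(F)\le\tfrac12\omega^X(F^*)\qquad\text{if }\theta_F(X)<\eta .
\end{equation}

Next, for a structural $C_3\ge1$,
\begin{equation}\label{grow}
\theta_{F^*}(X)\le C_3\eta^{-1}\theta_F(X).
\end{equation}
This is trivial if $\theta_F(X)\gtrsim\eta$. Otherwise $M1_{F\setminus B(X,2r)}\le C\theta_F(X)\le c_1\eta/2$ on $B(X,r)\cap\delo$, and the weak type inequality for $1_{F\cap B(X,2r)}$ gives (\ref{grow}).

Iterating (\ref{half}) and (\ref{grow}), we find that $\omega^X(F)\le2^{-j}$ when $\theta_F(X)<(\eta/C_3)^j$. Hence
$$\omega^X(F)\le2\,\theta_F(X)^{1/p_0},\qquad p_0=\log_2(C_3/\eta)\lesssim1+K .$$
Apply this to the sets $\{|f|>t\}$, for any continuous $f$. For $q>p_0$ we obtain
$$u^*(y)\le\int_0^\infty\min\Big(1,\,C\big(t^{-q}M(|f|^q)(y)\big)^{1/p_0}\Big)dt\le C'\,M(|f|^q)(y)^{1/q}.$$
So $(D_p)$ is solvable for all $p>p_0$.\qed

\medskip\noindent{\it Proof of Theorem \ref{ex1}.}
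We construct a probability measure $\mu=k\,dx$ on the circle $\R/\mathbb Z$, starting from the density $1$. If a $5$-adic interval is \emph{active}, we multiply the density on its five children by $1,\frac12,2,\frac12,1$, in this order. Otherwise we leave it alone. Since the outer factors equal $1$, adjacent intervals of the same generation have measures within a factor $4$ of each other. So $\mu$ is doubling with an absolute constant.

Call the binary logarithm of the current density the \emph{level}. Under Lebesgue measure, an active step raises the level by one with probability $1/5$ and lowers it by one with probability $2/5$. Under $\mu$ these probabilities are exchanged. We use two rules, with extrema counted from the start of the rule:
\begin{itemize}
\item $\mathrm{Rise}(N)$: stay active until the level is $N$ above its running minimum;
\item $\mathrm{Fall}(N)$: stay active until the level is $N$ below its running maximum.
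\end{itemize}
The distance to the running extremum is a reflected walk. If it goes up with probability $p$ and down with probability $q$, the mean time $t_j$ to pass from $j$ to $j+1$ satisfies $t_0=1/p$ and $t_j=(1+qt_{j-1})/p$. Hence $\mathrm{Rise}(N)$ has mean duration $\approx2^N$ under $dx$ and $\approx N$ under $\mu$. For $\mathrm{Fall}(N)$ these values are exchanged. The remaining mean duration is largest at the start.

By the chain rule for entropy, $H(dx|\mu;J)$ is $\frac15\log2$ times the $dx$-mean number of remaining active steps in the $5$-adic interval $J$. The same holds for $H(\mu|dx;J)$ with the $\mu$-mean.

Put $\beta'=\kappa^2/\alpha^2\in[\log\alpha,\beta]$. Choose positive integers with $2^{N_1}\approx\beta'$, $2^{N_2}\approx\alpha$ and $2^{N_3}\approx\beta$. Fix two nonadjacent $5$-adic intervals $J_1,J_2$ of a small fixed length. On $J_1$ run $\mathrm{Rise}(N_1)$, cut off at a generation so late that its $dx$-mean duration is still $\approx\beta'$. In every interval where this phase ends, run $\mathrm{Fall}(N_2)$. On $J_2$ run $\mathrm{Rise}(N_3)$. No other intervals are active.

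The circle homeomorphism $x\mapsto\mu([0,x])$ is quasisymmetric. By \cite{BA}, applied to its lift to $\R$, it extends to a quasiconformal map $\Phi$ of the disc with $\Phi(0)=0$ and absolutely bounded dilatation. As in \cite{CFK}, take $A=(\det D\Phi)(D\Phi)^{-1}(D\Phi)^{-T}$. The solutions are the harmonic functions composed with $\Phi$, so $\omega^0=\mu$.

For $n\ge3$, embed the product of the disc and $S^{n-2}$ in $\R^n$ by $(x,\theta)\mapsto((2+x_1)\theta,x_2)$. Use the operator with energy $\int(A\nabla_xu\cdot\nabla_xu+|\nabla_\theta u|^2)\,dx\,d\theta$. The average over $\theta_0$ of the measures $\omega^{(0,\theta_0)}$ is invariant under rotations and projects to $\mu$. So it equals $\mu\times d\theta$. By Harnack's inequality, in every dimension $d\omega=\varrho\,k\,d\sigma$ with $\varrho\approx1$. As dyadic cubes we use products of $5$-adic intervals with cubes of $S^{n-2}$. The durations computed above and (\ref{adm}) give
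$$a\approx N_1+2^{N_2}+N_3\approx\alpha,\qquad b\approx2^{N_1}+N_2+2^{N_3}\approx\beta .$$

To bound $K$ from below, take a cube $Q$ over $J_1$, and partition it according to the intervals where the first phase ends. Then $1+h(P)\approx\alpha$ for every $P\in\cP$, and $s\approx1+H_\cP\approx\beta'$. With $t=c\alpha$ the set $Z$ is empty, and (\ref{lower}) gives $K\gtrsim\alpha\sqrt{\beta'}=\kappa$.

For the upper bound, let $k_i$ equal $k$ on $J_i$ and $1$ elsewhere, and put $d\omega_i=\varrho\,k_i\,d\sigma$. Let $\tau^{(i)}$ be formed with $\omega_i$ in place of $\omega$. The proofs of (\ref{bessel}) and (\ref{upper}) use only doubling, so they apply to these measures. Let $\|f\|_{BMO}=1$. The two entropy constants of $\omega_1$ are comparable to $\alpha$ and $\beta'$. Hence $\|(\tau^{(1)})^2\|_\sigma\lesssim\kappa^2$.

For $\omega_2$ we use the special form of the rule. The final level exceeds any earlier level by at most $N_3$. With doubling, this gives $d\omega_2/d\sigma\lesssim\beta\,\omega_2(I)/\sigma(I)$ a.e.\ on $B_I$. Sort the cubes $I\subset Q$ into families where $\sigma(I)/\omega_2(I)\approx2^j$, and let $O_j$ be the union of the balls $B_I$ in the $j$th family. On $O_j$ we have $2^j\,d\omega_2/d\sigma\lesssim\beta$. By (\ref{bessel}), with $t$ the $\sigma$-mean of $f$ on $B_Q$,
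$$\sum_{I\subset Q}(\tau_I^{(2)})^2\sigma(I)\lesssim\sum_j2^j\int_{O_j}|f-t|^2d\omega_2\lesssim\beta\int_{B_Q}|f-t|^2d\sigma\lesssim\beta\,\sigma(Q).$$
Outside boundedly many generations, $B_I$ cannot meet the parts of the boundary over both $J_1$ and $J_2$. Then $\tau_I$ equals $\tau_I^{(1)}$ or $\tau_I^{(2)}$. In the excluded generations $\tau_I\lesssim\alpha$. Lemma \ref{intrinsic} now gives $K^2\lesssim\kappa^2+\beta+\alpha^2\lesssim\kappa^2$.

Finally, $2^{-\text{level}}$ is a martingale under $\mu$. So during $\mathrm{Fall}(N_2)$ the level passes from one maximum to the next with $\mu$-probability $1-\epsilon$, where $\epsilon=(2^{N_2+1}-1)^{-1}$. It gains $j$ with probability $(1-\epsilon)^j$, and it ends $N_2$ below its maximum. Hence
$$\int k^{p'}dx=\int k^{1/(p-1)}d\mu=\infty\qquad\text{if }\ 2^{1/(p-1)}(1-\epsilon)>1 .$$
This condition holds for $1<p\le1+c\alpha$, and then $(D_p)$ fails.\qed

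\medskip\noindent{\it Proof of Theorem \ref{ex2}.}
Let $\{z_i\}$ be a maximal $1/N$-separated subset of the unit sphere. Put $\rho=t/N$, where $t\le1/20$ is a dimensional constant so small that $q=\rho^{n-1}\#\{z_i\}\le1/2$. Let $\Phi_i(Y)=z_i+\rho Y$. For a finite word $w$, possibly empty, let $\Phi_w$ be the corresponding composition and $r_w=\rho^{|w|}$. Let $B_w(s)$ be the image under $\Phi_w$ of the closed ball of radius $s$ about $0$. Define
$$\Omega=B(0,4)\setminus\overline{\textstyle\bigcup_wB_w(1/2)},\qquad\Sigma_w=\partial B_w(1/2),\qquad E_w=\delo\cap B_w(2).$$
The balls $B_{wi}(4)$ are disjoint and lie within $r_w/(5N)$ of $\partial B_w(1)$. The set $E_w$ is the disjoint union of $\Sigma_w$ and the sets $E_{wi}$. Since $q\le1/2$, the limit set is $\sigma$-null and $\sigma(E_w)\approx r_w^{n-1}$. For $\rho r_w\lesssim r\lesssim r_w$, a ball of radius $r$ centered on some $E_{wi}$ meets $\approx(r/\rho r_w)^{n-1}$ of these sets. It follows that $\delo$ is Ahlfors regular, uniformly in $N$.

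\smallskip
\emph{Screening.} Suppose that $0\le v\le1$ is harmonic in $\Omega\cap\{\frac12<|Y|<\frac32\}$ and vanishes continuously on the sets $E_i$. Extend it by zero, and let $m$ be its maximum on the shell $||Y|-1|\le1/N$. Barriers in the two adjacent annuli give $v\le m+C||Y|-1|$. For $Y$ in the shell, $v$ vanishes on a fixed fraction of $B(Y,3/N)$. Subharmonicity gives $m\le(1-c)(m+C/N)$, so $m\lesssim1/N$. The same holds after applying any $\Phi_w$.

We claim that for $X\in\Omega$ outside the interior of $B_w(2)$,
\begin{equation}\label{cell}
\omega^X(\Sigma_w)\approx N^{-1}\omega^X(E_w),\qquad\omega^X(E_{wi})\lesssim N^{1-n}\omega^X(E_w).
\end{equation}
By the maximum principle it suffices to take $X\in\partial B_w(2)$, where $\omega^X(E_w)\approx1$. Screening and the maximum principle give $\omega^X(\Sigma_w)\lesssim1/N$. A barrier shows that the harmonic measure of $\Sigma_w$ is $\gtrsim1/N$ on $\partial B_w(1-1/N)$. Harnack chains of bounded length through the gaps carry this bound to $\partial B_w(1+1/N)$, and a second barrier carries it to $X$.

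For the second estimate, take $Y\in\partial B_{wi}(3)$. The maximum principle outside $B_{wi}(2)$ gives $\omega^X(E_{wi})\lesssim r_{wi}^{n-2}G(X,Y)$. Screening gives $G(X,Y)\lesssim r_w^{2-n}/N$. This proves (\ref{cell}).

Similarly, comparison on $\partial B_w(3/4)$ shows that for $X$ outside $B_w(3/4)$,
\begin{equation}\label{sphere}
\omega^X(F)\lesssim\frac{\sigma(F)}{\sigma(\Sigma_w)}\,\omega^X(\Sigma_w),\qquad F\subset\Sigma_w .
\end{equation}
The analogous bound holds for the outer sphere when $|X|\le3$.

Put $F_m(w)=\bigcup_{|w'|=m}E_{ww'}$. For $X$ as in (\ref{cell}), iteration gives
\begin{equation}\label{survive}
(1-C/N)^m\le\omega^X(F_m(w))/\omega^X(E_w)\le(1-c/N)^m .
\end{equation}
If $(D_p)$ is solvable and $X$ is fixed, then $\omega^X(F)\le C'\sigma(F)^{1/p}$ for compact $F$. Take $w$ empty and $|X|=3$. Since $\sigma(F_m(w))\lesssim2^{-m}$, (\ref{survive}) forces $1-C/N\le2^{-1/p}$. Thus $p\gtrsim N$. By Theorem \ref{range}(i), also $K\gtrsim N$.

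\smallskip
\emph{The bound $K\lesssim N$.} Let $\|f\|_{BMO}=1$. Let $f_w$ be the $\sigma$-mean of $f$ on $E_w$, and $f_X$ its mean on $B(X,2\delta(X))\cap\delo$. For $X$ as in (\ref{cell}), the estimates (\ref{cell}) and (\ref{sphere}) give
$$\int_{\Sigma_w}|f-f_w|\,d\omega^X+\sum_i|f_{wi}-f_w|\,\omega^X(E_{wi})\lesssim\omega^X(E_w).$$
Sum this over all extensions of $w$. By (\ref{survive}) the limit set has zero harmonic measure, and
\begin{equation}\label{cellbmo}
\int_{E_w}|f-f_w|\,d\omega^X\lesssim N\,\omega^X(E_w).
\end{equation}

Now let $X\in\Omega$ be arbitrary. Split $\delo$ into the outer sphere, the spheres $\Sigma_w$ with $X$ in the interior of $B_w(2)$, and the maximal sets $E_w$ with $X$ outside that interior. If $X\in B_w(3/4)$, then $\Sigma_w$ contributes $O(1)$ to $\int|f-f_X|\,d\omega^X$, by comparison with the Poisson kernel of the exterior of a ball. This happens for at most one $w$. The outer sphere is treated in the same way if $|X|>3$.

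Every other piece $\Pi$ satisfies $\diam\Pi\lesssim|X-y|\lesssim N\diam\Pi$ for $y\in\Pi$. So the mean of $f$ on $\Pi$ differs from $f_X$ by $\lesssim\log N+\log(2|X-y|/\delta(X))$. By (\ref{holder}), the last logarithm has bounded integral against $\omega^X$. Using (\ref{sphere}) and (\ref{cellbmo}) on each piece, we obtain
\begin{equation}\label{close}
|u(X)-f_X|\lesssim N\qquad(X\in\Omega).
\end{equation}

The regions $V_w=\Omega\cap B_w(3)\setminus\bigcup_iB_{wi}(3)$ and the collar $3<|Y|<4$ cover $\Omega$. We claim that, for $x\in\delo$ and $r>0$,
\begin{equation}\label{piece}
\iint_{V_w\cap B(x,r)}|\nabla u|^2\delta\lesssim N^2\min(r,r_w)^{n-1}.
\end{equation}
On the part of $V_w$ within $2r_w/N$ of $\partial B_w(1)$ we have $\delta\approx r_w/N$. There $|\nabla u|\lesssim N/\delta$ by (\ref{close}), which suffices.

The rest of $V_w$ lies in two annuli concentric with $\Sigma_w$. Their radii, in units of $r_w$, are $\frac12$ and $1-\frac1N$ for the first, and $1+\frac1N$ and $\frac72$ for the second. On this part of $V_w$, $\delta$ is controlled by the distance to the boundary of the annulus. On $\Sigma_w$ we have $u=f$, and on the other three spheres $|u-f_w|\lesssim N$ by (\ref{close}). So the boundary values of $u$ on each annulus have $BMO$ norm $\lesssim N$. The classical estimate \cite{FN} in these uniformly smooth annuli gives (\ref{piece}). The collar is treated likewise.

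It remains to sum (\ref{piece}) over the $V_w$ that meet $B(x,r)$. Those with $r_w\le r$ have disjoint spheres $\Sigma_w$ inside $\Delta_{7r}(x)$, so for them $\sum r_w^{n-1}\lesssim r^{n-1}$. If $r_w>r$, then either $x\in\Sigma_w$ or $r_w\lesssim r/\rho$, because $\dist(V_w,\delo\setminus\Sigma_w)\gtrsim\rho r_w$. Only boundedly many such $V_w$ meet $B(x,r)$. Hence $\cC(u)\lesssim N$.\qed

\begin{thebibliography}{KKPT}
\small
\bibitem[BA]{BA} A. Beurling, L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings}, Acta Math. 96 (1956).
\bibitem[BES]{BES} S. Bortz, M. Egert, O. Saari, \emph{Carleson conditions for weights: the quantitative small constant case}, arXiv:2107.14217.
\bibitem[BJ]{BJ} C. Bishop, P. Jones, \emph{Harmonic measure and arclength}, Ann. of Math. 132 (1990).
\bibitem[BL]{BL} B. Bennewitz, J. Lewis, \emph{On weak reverse H\"older inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl. 49 (2004).
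\bibitem[BR]{BR} O. Beznosova, A. Reznikov, \emph{Sharp estimates involving $A_\infty$ and $L\log L$ constants, and their applications to PDE}, arXiv:1107.1885.
\bibitem[CFK]{CFK} L. Caffarelli, E. Fabes, C. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981).
\bibitem[CHM]{CHM} M. Cao, P. Hidalgo-Palencia, J. M. Martell, \emph{Carleson measure estimates, corona decompositions, and perturbation of elliptic operators without connectivity}, arXiv:2202.06363.
\bibitem[CHMT]{CHMT} J. Cavero, S. Hofmann, J. M. Martell, T. Toro, \emph{Perturbations of elliptic operators in 1-sided chord-arc domains. Part II}, arXiv:1908.02268.
\bibitem[CR]{CR} R. Coifman, R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980).
\bibitem[CWW]{CWW} S.-Y. A. Chang, J. M. Wilson, T. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985).
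\bibitem[DFM]{DFM} G. David, J. Feneuil, S. Mayboroda, \emph{Elliptic theory in domains with boundaries of mixed dimension}, Ast\'erisque 442 (2023).
\bibitem[DJK]{DJK} B. Dahlberg, D. Jerison, C. Kenig, \emph{Area integral estimates for elliptic differential operators with nonsmooth coefficients}, Ark. Mat. 22 (1984).
\bibitem[DKP]{DKP} M. Dindo\v s, C. Kenig, J. Pipher, \emph{BMO solvability and the $A_\infty$ condition for elliptic operators}, J. Geom. Anal. 21 (2011); arXiv:1007.5496.
\bibitem[FN]{FN} E. Fabes, U. Neri, \emph{Dirichlet problem in Lipschitz domains with BMO data}, Proc. Amer. Math. Soc. 78 (1980).
\bibitem[FS]{FS} C. Fefferman, E. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972).
\bibitem[GMT]{GMT} J. Garnett, M. Mourgoglou, X. Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\varepsilon$-approximability of bounded harmonic functions}, Duke Math. J. 167 (2018).
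\bibitem[GW]{GW} M. Gr\"uter, K.-O. Widman, \emph{The Green function for uniformly elliptic equations}, Manuscripta Math. 37 (1982).
\bibitem[HK]{HK} T. Hyt\"onen, A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).
\bibitem[HL]{HL} S. Hofmann, P. Le, \emph{BMO solvability and absolute continuity of harmonic measure}, arXiv:1607.00418.
\bibitem[HP]{HP} T. Hyt\"onen, C. P\'erez, \emph{Sharp weighted bounds involving $A_\infty$}, arXiv:1103.5562.
\bibitem[JK]{JK} D. Jerison, C. Kenig, \emph{Boundary behavior of harmonic functions in non-tangentially accessible domains}, Adv. Math. 46 (1982).
\bibitem[Ka]{Ka} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. 15 (1969).
\bibitem[KKPT]{KKPT} C. Kenig, B. Kirchheim, J. Pipher, T. Toro, \emph{Square functions and the $A_\infty$ property of elliptic measures}, arXiv:1409.7131.
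\bibitem[W]{W} M. Wilson, \emph{Weighted Littlewood--Paley theory and exponential-square integrability}, Lecture Notes in Math. 1924, Springer, 2008.
\bibitem[Z]{Z} Z. Zhao, \emph{BMO solvability and $A_\infty$ condition of the elliptic measures in uniform domains}, arXiv:1602.00717.
\end{thebibliography}

\end{document}
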